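\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{con}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\CC}{\mathbf{C}}

\begin{document}

\title[Noether numbers and products of linear forms]
{Noether numbers bounded by products of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite groups have Noether number, in characteristic
zero, as large as a fixed power of their order: they are the groups with
an element whose order is a fixed power of the group order. This follows
from an explicit bound in terms of diameters of Cayley graphs. For the
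symmetric and alternating groups of degree $n$ it shows that the
invariants of every representation are generated in degrees at most
$\exp(n^{3/4+o(1)})$. The proof constructs a product of linear forms that
vanishes on one part of the arrangement of graphs of the group elements,
and estimates the contribution of the other part.
\end{abstract}
\maketitle

\section{Introduction}

\noindent In this paper $G$ is a nontrivial finite group, and all
representations are complex and finite dimensional. The \emph{Noether
number} $\beta(G)$ is the least $d$ such that, for every representation
$V$, the ring $\CC[V]^G$ is generated in degrees at most $d$. Let $m(G)$
be the largest order of an element of $G$. Then
$$m(G)\le \beta(G)\le |G| .$$
The upper bound is Noether's \cite{noether}. The lower bound holds because
$\beta$ is monotone under passage to subgroups and equals the order for
cyclic groups \cite{schmid}.

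The groups for which Noether's bound is sharp up to a constant factor are
known. Schmid \cite{schmid} showed that equality holds only for cyclic
groups, and Domokos and Heged\H{u}s \cite{domokos-hegedus} obtained
$\beta(G)\le\frac34|G|$ for all others. Cziszter and Domokos
\cite{cziszter-domokos} classified the groups with $\beta(G)\ge\frac12|G|$.
Heged\H{u}s, Mar\'oti and Pyber \cite{hmp} proved that $|G|/\beta(G)$ is
bounded exactly when $G$ has a characteristic cyclic subgroup of bounded
index.

Much less was known on the scale of powers of $|G|$. It is shown in
\cite{hmp} that $\beta(G)\le|G|^{39/40}$ for simple groups that are
sporadic or of Lie type. The alternating groups are not covered, and we
know of no earlier bound of the form $|A_n|^{1-\varepsilon}$ for them. The
same paper asks whether $\beta(G)$ is at most a fixed power of the largest
Noether number of an abelian subgroup. A positive answer would imply that
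$\beta(G)$ can be a power of $|G|$ only when $m(G)$ is.

We prove this last statement for all finite groups. Writing
$m(G)=|G|^{\mu}$, Theorem \ref{thm: power scale} says that
$$|G|^{\mu}\ \le\ \beta(G)\ \le\ |G|^{12\sqrt{\mu}+o(1)}$$
uniformly as $|G|\to\infty$. In particular, the exponent $39/40$ can be
replaced by $o(1)$ for simple groups of growing rank or degree. The
polynomial bound asked for in \cite{hmp} is stronger, and we do not prove
it; see Remark \ref{rmk: open}.
\smallskip

In \S 3 we consider the arrangement formed by the graphs of the elements of
$G$, which Derksen \cite{derksen} brought into invariant theory. Our terminology
comes from the blocker construction of Bj\"orner, Peeva and Sidman \cite{bps}. A
product of linear forms vanishes on an arrangement when its factors
\emph{block} it, that is, when each subspace is killed by some factor. To
get a short product one embeds the arrangement in a hyperplane arrangement
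whose members contain many of the subspaces at once. Blocking the graphs
one at a time is Benson's proof of Noether's bound
\cite[\S 3.8]{derksen-kemper}. We block only the graphs of a subgroup $H$,
one coset of a smaller subgroup $N$ at a time. The result is a congruence
with an error term coming from $G\setminus H$.
\smallskip

In \S 4 we choose $N$, $H$ and the linear forms so that this error is
negligible. The choice is made at a point where a harmonic polynomial of
high degree attains its maximum on the unit sphere. The outcome is Theorem
\ref{thm: main}:
$$\beta(G)\ \le\ \exp\Bigl(12\sqrt{\log(3\Delta)\,\log|G|}\Bigr),$$
where $\Delta$ is the largest diameter of a connected Cayley graph of a
subgroup of $G$. The proof is elementary and does not use the
classification of finite simple groups. Its pigeonhole argument over scales
is of the kind used for groups of polynomial growth \cite{gromov}.
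\smallskip

In \S 5 we insert known diameter bounds. A theorem of Breuillard and
Tointon gives the result for all groups in \S \ref{sec: all groups}, and a
theorem of Babai and Seress gives
$\log\beta(S_n)\le(12+o(1))(n\log n)^{3/4}$ in \S \ref{sec: families}.

\section{Notation and conventions}

\noindent Logarithms are natural. Fix a representation $V$ of $G$. Let
$W=V^*$ be the space of linear forms, with $(gw)(x)=w(g^{-1}x)$, and let
$S=\Sym W=\CC[V]$. The \emph{Hilbert ideal} $J\subset S$ is generated by
the homogeneous invariants of positive degree. Homogeneous invariants that
generate $J$ also generate the algebra $S^G$
\cite[Proposition 1.1]{kemper}. Hence
\begin{equation}\label{eq: hilbert}
S_d\subseteq J\quad\Longrightarrow\quad
S^G\ \text{is generated in degrees at most } d .
\end{equation}

We give $W$ a $G$-invariant Hermitian inner product, linear in the first
variable. For a unit vector $v$ let $\pi_v$ be the orthogonal projection
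onto $\CC v$. For unit vectors $v,w$ put
$$\dist(v,w)=\sqrt{1-|\langle v,w\rangle|^2}.$$
This is $1/\sqrt2$ times the Hilbert--Schmidt norm of $\pi_v-\pi_w$. It is
therefore $G$-invariant and satisfies the triangle inequality.

Let $\Delta=\Delta(G)$ be the least integer with the following property:
for every subset $X\subseteq G$, each element of the subgroup
$\langle X\rangle$ is a product of at most $\Delta$ elements of
$X\cup X^{-1}$. We have $\Delta\ge1$. Taking for $X$ a single element gives
\begin{equation}\label{eq: order}
m(G)\le 2\Delta+1\le 3\Delta .
\end{equation}

\section{Blocking the arrangement of graphs}

In this section we turn products of linear forms that vanish on part of the
arrangement of graphs into congruences modulo $J$. We start with two
classical cases in which the whole arrangement is blocked.

\subsection{Motivating examples}

For $g\in G$ let $\Gamma_g=\{(x,g^{-1}x)\mid x\in V\}\subset V\times V$. For
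a subgroup $H$ let $\AAA_H$ be the arrangement $\{\Gamma_h\mid h\in H\}$.
Given a polynomial $F(x,y)$ on $V\times V$, define elements of $S$ by
$$F_g(x)=F(x,g^{-1}x),\qquad F_0(x)=F(x,0).$$
Thus $F$ vanishes on $\Gamma_g$ if and only if $F_g=0$.

\begin{lem}\label{lem: average}
If $F$ vanishes on $\AAA_H$, then
$$|H|\,F_0\ \equiv\ \sum_{g\in G\setminus H}(F_g-F_0)\pmod J .$$
\end{lem}

\begin{proof}
The difference $F-F_0$ is a sum of terms $f(x)f'(y)$ with $f'$ homogeneous
of positive degree. Such a term contributes $f\cdot\sum_{g\in G}gf'\in J$
to $\sum_{g\in G}(F_g-F_0)$, so this sum lies in $J$. Each $g\in H$
contributes $-F_0$ to it.
\end{proof}

For $H=G$ the lemma says that $F_0\in J$.

\begin{ex}[Benson]\label{ex: benson}
Choose a linear form $w_g$ for each $g\in G$. The product
$$\prod_{g\in G}\bigl(w_g(x)-(g^{-1}w_g)(y)\bigr)$$
vanishes on $\AAA_G$, since the factor indexed by $g$ kills $\Gamma_g$.
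Hence $\prod_g w_g\in J$, and (\ref{eq: hilbert}) gives $\beta(G)\le|G|$.
\end{ex}

\begin{ex}\label{ex: abelian}
Let $G$ be abelian and $m=m(G)$. Then $W$ has a basis of eigenvectors. If
$w$ is one of them, the $m$ hyperplanes $w(x)=\zeta w(y)$ with $\zeta^m=1$
together contain every graph. One of them therefore contains at least a
fraction $1/m$ of any given set of graphs. For any list of more than
$m\log|G|$ eigenvectors, greedy choices of the $\zeta$'s block $\AAA_G$.
So $\beta(G)\le m\log|G|+1$. This is essentially the argument of
\cite{emde-kruyswijk} and \cite{agp} for the Davenport constant.
\end{ex}

The saving in Example \ref{ex: abelian} comes from linear forms that are
eigenvectors of a large group. In a general representation these are
scarce, and we shall only be able to find one that is close to a prescribed
form.

\subsection{Blocking a subgroup}

\begin{con}\label{con: product}
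Let $N\le H\le G$ and $r=[H:N]$, and write
$H=Nc_1\cup\dots\cup Nc_r$. Suppose that $\psi\in W$ satisfies
$n\psi=\chi(n)\psi$ for all $n\in N$, where $\chi$ is a character of $N$.
Let $u$ be a positive multiple of the order of $\chi$. Define
$$Q=\prod_{i=1}^r\ \prod_{\zeta^u=1}
\bigl(\psi(x)-\zeta\,(c_i^{-1}\psi)(y)\bigr)
=\prod_{i=1}^r\bigl(\psi(x)^u-(c_i^{-1}\psi)(y)^u\bigr).$$
\end{con}

\begin{prop}\label{prop: congruence}
The product $Q$ vanishes on $\AAA_H$. Consequently, modulo $J$,
$$|H|\,\psi^{ru}\ \equiv\ \sum_{g\in G\setminus H}\ \
\sum_{\emptyset\ne I\subseteq\{1,\dots,r\}}(-1)^{|I|}\,
\psi^{(r-|I|)u}\prod_{i\in I}(gc_i^{-1}\psi)^u .$$
\end{prop}

\begin{proof}
If $h=nc_i$ with $n\in N$, then $hc_i^{-1}\psi=\chi(n)\psi$. So $\Gamma_h$
is killed by the factor with index $i$ and $\zeta=\chi(n)^{-1}$. Now apply
Lemma \ref{lem: average}, noting that $Q_0=\psi^{ru}$ and
$Q_g=\prod_i\bigl(\psi^u-(gc_i^{-1}\psi)^u\bigr)$.
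\end{proof}

Every term on the right contains the $u$th power of a translate of $\psi$
by an element outside $H$. This is what will make the right side small.

\section{Choosing the linear forms}

In this section we show that $S_d\subseteq J$ for $d$ of the announced
size. If this fails, some nonzero linear functional on $S_d$ kills $J_d$.
We first show that such a functional behaves much like evaluation at a
point. We then fit Construction \ref{con: product} to that point.

\subsection{Functionals that almost factor}

Let $\lambda$ be a nonzero linear functional on $S_d$. Since the powers
$w^d$ span $S_d$, the maximum of $|\lambda(w^d)|$ on the unit sphere of $W$
is positive. After scaling $\lambda$, we obtain a unit vector $\varphi$ with
\begin{equation}\label{eq: max}
\lambda(\varphi^d)=1\qquad\text{and}\qquad
|\lambda(w^d)|\le\|w\|^d\ \text{ for all } w\in W .
\end{equation}
The next estimate combines Cauchy's inequality with polarization. What
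matters is that it does not involve $\dim W$.

\begin{lem}\label{lem: factor}
Assume \emph{(\ref{eq: max})}. Let $1\le j\le d$ and
$\theta=\sqrt{e^3j/d}$. If $w_1,\dots,w_j$ are unit vectors and
$a_i=\langle w_i,\varphi\rangle$, then
$$\Bigl|\lambda(w_1\cdots w_j\,\varphi^{d-j})-\prod_{i=1}^j a_i\Bigr|
\ \le\ \prod_{i=1}^j(|a_i|+\theta)-\prod_{i=1}^j|a_i| .$$
In particular,
$|\lambda(w_1\cdots w_j\,\varphi^{d-j})|\le\prod_i(|a_i|+\theta)$.
\end{lem}

\begin{proof}
Let $1\le k\le j$, and let $y$ be a unit vector orthogonal to $\varphi$. For
$t\in\CC$ we have
$$|\lambda((\varphi+ty)^d)|\le(1+|t|^2)^{d/2}\le e^{d|t|^2/2}.$$
Cauchy's inequality on the circle $|t|^2=k/d$ bounds the coefficient of
$t^k$:
$$\binom dk\,|\lambda(y^k\varphi^{d-k})|\le (ed/k)^{k/2}.$$
As $\binom dk\ge(d/k)^k$, it follows that
$|\lambda(y^k\varphi^{d-k})|\le(ek/d)^{k/2}\|y\|^k$ for every
$y\perp\varphi$.

Next let $y_1,\dots,y_k$ be orthogonal to $\varphi$, of norm at most $1$.
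In the identity
$$y_1\cdots y_k=\frac1{2^kk!}\sum_{\epsilon\in\{\pm1\}^k}
\epsilon_1\cdots\epsilon_k\,(\epsilon_1y_1+\dots+\epsilon_ky_k)^k$$
each vector in parentheses has norm at most $k$. Since $k^k/k!\le e^k$,
$$|\lambda(y_1\cdots y_k\,\varphi^{d-k})|\le e^k(ek/d)^{k/2}\le\theta^k .$$
Finally write $w_i=a_i\varphi+y_i$ with $y_i\perp\varphi$ and expand the
product. The term without any $y_i$ gives $\prod a_i$. The term containing
the $y_i$ with $i\in I$ has absolute value at most
$\theta^{|I|}\prod_{i\notin I}|a_i|$.
\end{proof}

\subsection{The two subgroups}

The elements that move $\varphi$ only slightly generate a subgroup with an
eigenvector near $\varphi$. At a suitable scale, allowing somewhat larger
movements does not enlarge this subgroup much.

\begin{prop}\label{prop: subgroups}
Let $\varphi\in W$ be a unit vector, $s$ a positive integer, and
$K=3\Delta$. There exist subgroups $N\le H\le G$, a unit vector $\psi$, and
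a real number $\eta$ with $K^{-s}\le\eta\le1/3$, such that:
\begin{enumerate}
\item[(1)] $[H:N]\le|G|^{1/s}$;
\item[(2)] $N$ acts on $\CC\psi$ by a character of order at most $K$;
\item[(3)] the number $A=|\langle\psi,\varphi\rangle|$ satisfies
$A^2\ge1-\eta^2$;
\item[(4)] $|\langle g\psi,\varphi\rangle|\le A\,e^{-3\eta^2/2}$ for all
$g\in G\setminus H$.
\end{enumerate}
\end{prop}

\begin{proof}
For $0\le i\le s$ let $H_i$ be generated by the symmetric set
$$X_i=\{g\in G\mid\dist(g\varphi,\varphi)\le K^{-i}\}.$$
Then $G=H_0\ge H_1\ge\dots\ge H_s$, so $[H_{i-1}:H_i]\le|G|^{1/s}$ for some
$i\ge1$. Put $N=H_i$, $H=H_{i-1}$ and $\eta=\Delta K^{-i}$. Then (1) holds,
$3\eta=K^{-(i-1)}$, and $K^{-s}\le\eta\le1/3$.

Every $n\in N$ is a product of at most $\Delta$ elements of $X_i$. The
triangle inequality gives $\dist(n\varphi,\varphi)\le\eta$. Consider
$$T=\frac1{|N|}\sum_{n\in N}\pi_{n\varphi}.$$
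This operator is positive semidefinite, has trace $1$, and commutes with
$N$. Moreover $\langle T\varphi,\varphi\rangle\ge1-\eta^2>1/2$. Its largest
eigenvalue is therefore at least $1-\eta^2$ and is simple. Let $\psi$ be a
unit eigenvector for this eigenvalue. The line $\CC\psi$ is stable under
$N$, which acts on it by a character $\chi$. The image of $\chi$ is cyclic,
so its order is at most $m(G)$, and (2) follows from (\ref{eq: order}).
Since $N$ multiplies $\psi$ by scalars of modulus one,
$$1-\eta^2\le\langle T\psi,\psi\rangle
=\frac1{|N|}\sum_{n\in N}|\langle\psi,n\varphi\rangle|^2=A^2 .$$
This proves (3), which says that $\dist(\psi,\varphi)\le\eta$.

If $g\notin H$, then $g\notin X_{i-1}$, so $\dist(g\varphi,\varphi)>3\eta$.
As $\dist(g\psi,g\varphi)\le\eta$, we get $\dist(g\psi,\varphi)>2\eta$.
Hence
$$|\langle g\psi,\varphi\rangle|^2<1-4\eta^2\le(1-\eta^2)(1-3\eta^2)
\le A^2e^{-3\eta^2},$$
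which is (4).
\end{proof}

\subsection{The degree bound}

\begin{prop}\label{prop: degree}
Let $s$ be a positive integer, and put
$$M=|G|^{1/s}\,(3\Delta)^{2s}\,\log(14|G|).$$
For every representation $V$ and every integer $d\ge322M^3$ we have
$S_d\subseteq J$.
\end{prop}

\begin{proof}
Suppose not. Choose a nonzero functional $\lambda$ on $S_d$ that vanishes
on $J_d$, and normalize it so that (\ref{eq: max}) holds. Apply Proposition
\ref{prop: subgroups} to $\varphi$ and keep its notation. Let $r=[H:N]$,
and let $\chi$ be the character of $N$ on $\CC\psi$. Note that
$A\ge\sqrt{8/9}>0.94$.

We first fix the parameters. Let $u$ be the least multiple of the order of
$\chi$ with $u\ge\eta^{-2}\log(5|G|)$, and put
$$j=ru,\qquad \tau=e^{-u\eta^2}\le\frac1{5|G|} .$$
Then $u\le K^{2s}\log(5|G|)+K\le K^{2s}\log(14|G|)$, so
$\eta^{-2}\le j\le M$. Since $16e^3<322$, the number
$\theta=\sqrt{e^3j/d}$ satisfies
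$$\theta\le\frac1{4j}\le\frac{\eta^2}4 .$$
This has two consequences:
\begin{equation}\label{eq: two}
(A+\theta)^j\le\tfrac43A^j,\qquad
Ae^{-3\eta^2/2}+\theta\le Ae^{-\eta^2}.
\end{equation}
For the first, $(1+\theta/A)^j\le e^{1/(4A)}<4/3$. For the second, using
$\eta^2\le1/9$,
$$Ae^{-\eta^2}-Ae^{-3\eta^2/2}\ \ge\ Ae^{-1/6}\,\eta^2/2\ >\ \eta^2/4 .$$

Now multiply the congruence of Proposition \ref{prop: congruence} by
$\varphi^{d-j}$ and apply $\lambda$. As $\lambda$ kills $J_d$, the two sides
become equal. By Lemma \ref{lem: factor} and (\ref{eq: two}),
$$|\lambda(\psi^j\varphi^{d-j})|\ \ge\ A^j-\bigl((A+\theta)^j-A^j\bigr)
\ \ge\ \tfrac23A^j .$$
So the left side has absolute value at least $\frac23|H|A^j$.

On the right side, consider the term indexed by $g\notin H$ and by a set
$I$ of size $k\ge1$. It involves $(r-k)u$ copies of $\psi$ and $ku$ vectors
of the form $gc_i^{-1}\psi$, where $gc_i^{-1}\notin H$. By Lemma
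\ref{lem: factor}, Proposition \ref{prop: subgroups}(4) and
(\ref{eq: two}), its absolute value is at most
$$(A+\theta)^{(r-k)u}\bigl(Ae^{-\eta^2}\bigr)^{ku}
\ \le\ (A+\theta)^j\,\tau^k\ \le\ \tfrac43A^j\tau^k .$$
Because $r\tau\le1/5$, the sum of $\tau^{|I|}$ over all nonempty $I$ is
$(1+\tau)^r-1\le2r\tau$. The right side therefore has absolute value at
most
$$|G|\cdot\tfrac43A^j\cdot2r\tau\ \le\ \tfrac8{15}\,rA^j\ <\
\tfrac23|H|A^j .$$
This is a contradiction.
\end{proof}

\begin{thm}\label{thm: main}
For every nontrivial finite group $G$,
$$\beta(G)\ \le\ \exp\Bigl(12\sqrt{\log(3\Delta(G))\,\log|G|}\Bigr).$$
\end{thm}

\begin{proof}
Write $L=\log|G|$, $\kappa=\log(3\Delta)$ and $t=\sqrt{\kappa L}$. If
$L\le12t$, the claim follows from Example \ref{ex: benson}. So assume that
$L>12t$. Then $\kappa=t^2/L<t/12$. Since $\kappa\ge\log3$, we also have
$t>13$ and $L\le t^2$.

Take $s=\lceil\sqrt{L/(2\kappa)}\,\rceil$ in Proposition
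\ref{prop: degree}. Then $L/s\le\sqrt2\,t$ and
$2s\kappa\le\sqrt2\,t+2\kappa$, so
$$\log(322M^3)\ \le\ 6\sqrt2\,t+6\kappa+\log\bigl(322\,(t^2+3)^3\bigr).$$
The second summand is less than $t/2$, and for $t\ge13$ the third is less
than $2t$. Thus $322M^3<e^{11t}$. By (\ref{eq: hilbert}),
$\beta(G)\le\lceil e^{11t}\rceil\le e^{12t}$.
\end{proof}

\section{Groups with large Noether number}

The results of this section follow from Theorem \ref{thm: main} together
with published bounds on diameters, which we quote without proof.

\subsection{Arbitrary finite groups}\label{sec: all groups}

A Cayley graph whose diameter is a power of its size always owes this to a
large cyclic section. The following form of this fact is part of the
structure theorem for almost flat groups in \cite{breuillard-tointon},
which rests on \cite{bgt}.

\begin{thm}[Breuillard--Tointon]\label{thm: bt}
For every $\alpha>0$ there are positive constants $c_\alpha$ and $D_\alpha$
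with the following property. If a finite group $H$ has a connected Cayley
graph of diameter $\gamma\ge\max(|H|^\alpha,D_\alpha)$, then some subgroup
of $H$ has a cyclic quotient of order at least $c_\alpha\gamma$.
\end{thm}

\begin{thm}\label{thm: power scale}
For every $\varepsilon>0$ there is an $n_0$ such that, if $|G|\ge n_0$ and
$m(G)=|G|^\mu$, then
$$|G|^{\mu}\ \le\ \beta(G)\ \le\ |G|^{12\sqrt\mu+\varepsilon}.$$
\end{thm}

\begin{proof}
The lower bound was recalled in \S 1. For the upper bound choose $\alpha>0$
with $12\sqrt{2\alpha}\le\varepsilon$. Some subgroup $H$ of $G$ has a
connected Cayley graph of diameter $\Delta$. If
$\Delta\ge\max(|G|^\alpha,D_\alpha)$, then Theorem \ref{thm: bt} applies to
$H$. Lifting a generator of the cyclic quotient gives
$m(G)\ge c_\alpha\Delta$. So in every case
$$\Delta\le\max\bigl(|G|^\alpha,\ D_\alpha,\ m(G)/c_\alpha\bigr).$$
When $|G|$ is large in terms of $\alpha$, this gives
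$3\Delta\le|G|^{\mu+2\alpha}$. Theorem \ref{thm: main} then bounds
$\log\beta(G)/\log|G|$ by $12\sqrt{\mu+2\alpha}\le12\sqrt\mu+\varepsilon$.
\end{proof}

\begin{cor}\label{cor: iff}
Along any sequence of finite groups with $|G|\to\infty$,
$$\beta(G)=|G|^{o(1)}\quad\text{if and only if}\quad m(G)=|G|^{o(1)} .$$
More precisely, let $\delta>0$. Every sufficiently large group with
$\beta(G)\ge|G|^\delta$ contains an element of order at least
$|G|^{\delta^2/169}$.
\end{cor}

\begin{proof}
Take $\varepsilon=\delta/13$ in Theorem \ref{thm: power scale}. Then
$\beta(G)\ge|G|^\delta$ forces $\sqrt\mu\ge\delta/13$. The first assertion
follows from this and from $m(G)\le\beta(G)$.
\end{proof}

\subsection{Permutation groups and simple groups}\label{sec: families}

For permutation groups there is a sharper diameter bound. Babai and Seress
\cite{babai-seress} proved that every connected Cayley graph of every
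subgroup of $S_n$ has diameter at most $\exp((1+o(1))\sqrt{n\log n})$. By a
theorem of Landau \cite{landau}, $m(S_n)=\exp((1+o(1))\sqrt{n\log n})$ as
well.

\begin{cor}\label{cor: perm}
Uniformly over subgroups $G\le S_n$,
$$\log\beta(G)\le(12+o(1))(n\log n)^{3/4}.$$
For $G=S_n$ and $G=A_n$ we also have
$\log\beta(G)\ge(1+o(1))(n\log n)^{1/2}$.
\end{cor}

\begin{proof}
Insert $\log(3\Delta)\le(1+o(1))\sqrt{n\log n}$ and $\log|G|\le n\log n$
into Theorem \ref{thm: main}. The lower bound follows from Landau's
theorem, because $S_{n-2}$ embeds in $A_n$.
\end{proof}

We stress that Corollary \ref{cor: perm} concerns all representations of
$G$, and not only the permutation representation of degree $n$.

\begin{cor}\label{cor: simple}
Let $G$ run through alternating groups of degree tending to infinity, or
through simple groups of Lie type of rank tending to infinity, over
arbitrary finite fields. Then $\beta(G)=|G|^{o(1)}$.
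\end{cor}

\begin{proof}
The alternating groups are covered by Corollary \ref{cor: perm}. A simple
group of Lie type of large rank over $\mathbf F_q$ is classical. If its
natural module has dimension $n$, it is a section of
$\mathrm{GL}_n(q^2)$, and hence $m(G)\le q^{2n}$. The order formulas give
$|G|\ge q^{n^2/4}$ for large $n$. So $\mu\le8/n$, and Theorem
\ref{thm: power scale} applies.
\end{proof}

We finish by recording what the method leaves open.

\begin{rmk}\label{rmk: open}
By Example \ref{ex: abelian}, a positive answer to the question of
\cite{hmp} quoted in \S 1 would give
$\beta(G)\le(m(G)\log|G|+1)^{O(1)}$. It would replace $\sqrt\mu$ by a
multiple of $\mu$ in Theorem \ref{thm: power scale}, and the exponent $3/4$
by $1/2$ in Corollary \ref{cor: perm}. Our loss occurs in Proposition
\ref{prop: subgroups}: each additional scale lowers the index $[H:N]$ that
must be blocked, but costs a power of $\Delta$. Also, the proof uses a
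Hermitian norm, so it says nothing about positive characteristic.
\end{rmk}

\end{document}
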